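\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[title]{appendix}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}_m}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ve}{\varepsilon}

\title{Rigidity and sharp stability for the isoperimetric inequality of effective dimension less than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the isoperimetric inequality on weighted Riemannian manifolds with $\Ric_N\ge K>0$ in the whole range $N<1$. Equality holds if and only if the manifold is a warped product $\R\times_{\cosh}\Sigma$, and then the minimizers are half-spaces. This was known for $N<-1$. We also prove a quantitative version: if a set has small deficit, then it is close to a half-space, and the measure and the distance are close to those of a warped product. The estimates have the optimal order in the deficit and in the volume of the set. Except for the estimate on the distance, they do not depend on the dimension of the manifold.
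\end{abstract}

\section{Introduction}

An isoperimetric comparison theorem raises two further questions: which spaces and sets attain equality, and what can be said when equality almost holds. For weighted manifolds with $\Ric_\infty\ge K>0$, the comparison is due to Bakry--Ledoux \cite{BL} and the equality case to Morgan \cite[Theorem 18.7]{Mo}. Quantitative estimates were obtained by Barchiesi--Brancolini--Julin \cite{BBJ} on Gaussian spaces (with the optimal exponent), by Cavalletti--Maggi--Mondino \cite{CMM} for $N\in(1,\infty)$, and by Mai--Ohta \cite{MO1,MO2} for $N=\infty$.

Milman \cite{Mi} proved that $\Ric_N\ge K>0$ also gives an isoperimetric inequality for every $N<1$, and that it gives none for $1\le N<\dim M$. After rescaling to $K=1-N$, the model is the line with density proportional to $\cosh^{N-1}t$. Mai \cite[Theorem 4.3]{Ma2} showed that, for $N<-1$, equality forces a warped product splitting. That proof goes through the rigidity of the spectral gap \cite{Ma1}. It stops at $N=-1$, where the eigenfunction $\sinh t$ ceases to be square integrable. A stability estimate for the spectral gap with $N<-1$ is in \cite{FGS}. The stability of the isoperimetric inequality was posed as a problem in \cite[Remark 4.4]{Ma2} and \cite[Remark 3.2(d)]{MO2}.

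In this paper we treat both questions for all $N<1$. Let $I$ be the model profile. For a set $A$ of measure $\theta\le1/2$ and perimeter $P(A)$, the relevant deficit is
\[ \ve=\theta^{-(3-N)/(1-N)}\big(P(A)-I(\theta)\big). \]
Theorem \ref{th:stab} states that $A$ differs from a sublevel set of its guiding function by a set of measure at most $C(N)\theta\sqrt\ve$. Moreover, the measure, the Hessian equation and the distance formula of the warped product are reproduced on $M$ with errors of order $\sqrt\ve$. Theorem \ref{th:rig} states that $M$ splits if and only if $\ve$ can be made arbitrarily small. Besides extending \cite{Ma2} to the full range of $N$, this weakens the hypothesis: asymptotic equality along a sequence of volumes tending to $0$ is enough. The exponents in both theorems are optimal.

We follow \cite{Ma2} in showing that the guiding function of Klartag's needle decomposition \cite{Kl} is extremal for a functional inequality, and \cite{MO1} in regarding its sublevel sets as half-spaces. The new tool is a sharp inequality for $\tanh u$, where $u$ is $1$-Lipschitz, which replaces the spectral gap. It holds for all $N<1$ and has a remainder term. The passage from a Hessian estimate to distances follows the scheme of Cheeger--Colding \cite{CC}. It needs a segment inequality without the bounds on the weight assumed in, for instance, \cite{WZ,GKW,It}.

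Section 2 collects notation and known results. Section 3 proves the functional inequality. Section 4 is devoted to stability and Section 5 to rigidity, and each ends with an example showing optimality. The segment inequality is proved in the appendix.

\section{Preliminaries}

\subsection{Weighted Riemannian manifolds}

Throughout, $(M,g)$ is a complete connected manifold of dimension $n\ge2$ without boundary, with distance $d$, and $m=e^{-\psi}\mathrm{vol}_g$ is a probability measure with $\psi\in C^\infty(M)$. For $N<1$ put
\[ \Ric_\infty=\Ric_g+\Hess\psi,\qquad \Ric_N=\Ric_\infty+\frac{d\psi\otimes d\psi}{n-N}. \]
Rescaling $g$ reduces any bound $\Ric_N\ge K>0$ to our \emph{standing assumption}
\[ \Ric_N\ge\kappa,\qquad \kappa:=1-N>0. \]
We write $\dv V=\operatorname{div}V-\langle\nabla\psi,V\rangle$ and $\Delta_m=\dv\nabla$. For linear maps, $\|\cdot\|$ is the operator norm and $|\cdot|$ the Hilbert--Schmidt norm. Positive constants $c,C,\ve_i$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $N$ unless stated otherwise.

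On $\R\times\Sigma$ with metric $g=dt^2+f(t)^2g_\Sigma$ and measure $f^{-\kappa}dt\,m_\Sigma$, the weight is $\psi=(n-N)\log f+\psi_\Sigma$. The standard warped product formulas give
\begin{equation}\label{eq:warp}
\Ric_N-\kappa g=\kappa\Big(\frac{f''}f-1\Big)dt^2+\Ric^\Sigma_{N-1}-\big(\kappa f^2+ff''-(\kappa+1)f'^2\big)g_\Sigma .
\end{equation}
For $f=\cosh$, the right hand side is $\Ric^\Sigma_{N-1}-(2-N)g_\Sigma$.

\subsection{Isoperimetric inequalities}

The \emph{perimeter} $P(A)$ of a Borel set is the infimum of $\liminf_i\int|\nabla\phi_i|\,dm$ over locally Lipschitz functions $\phi_i\to1_A$ in $L^1(m)$. It satisfies $P(A)=P(M\setminus A)$ and $P(A)\le m^+(A)$, where $m^+$ is the exterior Minkowski content used in \cite{Ma2}. Our results therefore apply to $m^+$ as well. Put $I_M(\theta)=\inf\{P(A):m(A)=\theta\}$.

Let $\mu=\varphi\,dt$ be the probability measure with $\varphi=Z^{-1}\cosh^{-\kappa}t$, and let $\Phi$ be its distribution function. Set $a_v=\Phi^{-1}(v)$, $I(v)=\varphi(a_v)$ and $I(0)=I(1)=0$. Then $I(v)=I(1-v)\asymp\min\{v,1-v\}$ and
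\[ I'(v)=-\kappa\tanh a_v,\qquad I''=-\kappa Z^{2/\kappa}I^{2/\kappa-1}. \]
Integrating from $0$, we find for $0<v<1$ that
\begin{equation}\label{eq:Gamma}
\Gamma(v):=I(v)-vI'(v)\asymp v^{1+2/\kappa},\qquad \kappa v-I(v)\asymp v^{1+2/\kappa}.
\end{equation}
Note that $1+2/\kappa=(3-N)/(1-N)$.

\begin{theorem}[Milman {\cite[Corollary 1.4]{Mi}}]\label{th:Mil}
Every Borel set $A\subset M$ satisfies $m^+(A)\ge I(m(A))$.
\end{theorem}

(If $M$ is not orientable, apply \cite{Mi} to its orientation cover.) We use two consequences. First, $m$ satisfies a Cheeger inequality, hence the $L^p$-Poincar\'e inequality for each $p\in[1,\infty)$. Second, if $u$ is $1$-Lipschitz and $F(t)=m(\{u\le t\})$, then $F'\ge I(F)$ a.e., so that
\begin{equation}\label{eq:conc}
t\mapsto\Phi^{-1}(F(t))-t\ \text{ is nondecreasing on }\{0<F<1\}.
\end{equation}
In particular $1$-Lipschitz functions have exponential tails.

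\subsection{Needle decomposition}

Let $m(A)=\theta\in(0,1)$. A \emph{guiding function} of $A$ is a maximizer of $\int u\,(\theta-1_A)\,dm$ among $1$-Lipschitz functions. The following is \cite[Theorems 1.4, 1.5]{Kl} applied to the nowhere vanishing function $\theta-1_A$.

\begin{theorem}[Klartag]\label{th:Ndl}
A guiding function exists. For any guiding function $u$, a subset of $M$ of full measure is partitioned into minimal geodesics $\gamma_q:X_q\to M$, $q\in Q$, called needles. Here $X_q$ is an open interval and $u(\gamma_q(t))=t$. Two points $x,y$ of this subset lie on the same needle if and only if $|u(x)-u(y)|=d(x,y)$. There is a probability measure $\nu$ on $Q$ with $m=\int_Qm_q\,d\nu$, such that for $\nu$-a.e.\ $q$:
\begin{enumerate}[{\rm (i)}]
\item $m_q=(\gamma_q)_*(h_q\,dt)$, where $h_q$ is a smooth positive probability density on $X_q$ and $f=h_q^{-1/\kappa}$ satisfies $f''\ge f$;
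\item $m_q(A)=\theta$.
\end{enumerate}
\end{theorem}

On a needle, $u$ is differentiable and $\nabla u=\gamma_q'$. We will also need that, for $\nu$-a.e.\ $q$ and all $t$,
\begin{equation}\label{eq:orient}
m_q(A\cap\{u>t\})\le\theta\,m_q(\{u>t\}).
\end{equation}
Indeed, Kantorovich--Rubinstein duality gives a coupling of $(1-\theta)1_Am$ and $\theta1_{M\setminus A}m$ concentrated on $\{u(y)-u(x)=d(x,y)\}$. It moves mass forward along needles. If $U$ is the intersection of $\{u>t\}$ with a measurable union of needles, we thus have $(1-\theta)m(A\cap U)\le\theta m(U\setminus A)$, that is, $m(A\cap U)\le\theta m(U)$. This gives \eqref{eq:orient} for rational $t$, and then for all $t$.

\section{A Poincar\'e-type inequality for Lipschitz functions}

For a $1$-Lipschitz function $u$ and a $C^1$ vector field $Y$ with $|Y|\le1$, define
\begin{align*}
D(u)&=1-(\kappa+1)\int_M\tanh^2u\,dm,\\
E_Y&=1-|Y|+\big\|\nabla Y-\tanh u\,(\Id-Y\otimes Y)\big\|+|\dv Y+\kappa\tanh u|.
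\end{align*}
Integration by parts gives $\int\tanh^2t\,d\mu=1/(\kappa+1)$. On the warped product with $f=\cosh$, both quantities vanish for $u=t$ and $Y=\partial_t$.

\begin{proposition}\label{pr:main}
Let $u$ be $1$-Lipschitz with $\int_M\tanh u\,dm=0$. Then $D(u)\ge0$, and there is a $C^1$ vector field $Y$ with $|Y|\le1$ such that
\[ \int_M\Big(E_Y^2+\frac{|Y-\nabla u|^2}{\cosh^2u}\Big)dm\le C\,D(u). \]
\end{proposition}

\begin{proof}
\emph{Step 1: an auxiliary equation.} Put $\tau=\tanh u$ and $\beta=2+2/\kappa$, and let $p=\beta/(\beta-1)$. By the $L^p$-Poincar\'e inequality and $\int\tau\,dm=0$, the functional $\int(|\nabla w|^p/p-\kappa\tau w)\,dm$ has a minimizer $w\in W^{1,p}(m)$. Set $V=|\nabla w|^{p-2}\nabla w$ and $\rho=|V|$. Then $\rho\in L^\beta(m)$ and $\dv V=-\kappa\tau$ weakly. Testing the equation with $\tau$ gives
\begin{equation}\label{eq:test}
\int(1-\tau^2)\langle V,\nabla u\rangle\,dm=\kappa\int\tau^2\,dm.
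\end{equation}
Solutions of the $p$-Laplace equation with bounded right hand side are locally $C^{1,\alpha}$ \cite{DB,To}. On the open set $\Omega=\{\rho>0\}$ the equation is nondegenerate and $\tau$ is Lipschitz, so $w\in C^2(\Omega)$ by Schauder theory.

On $\Omega$ let $e=V/\rho$ and $a=\langle\nabla\rho,e\rangle$. Let $\nabla^T\rho=\nabla\rho-ae$, and let $\II=\nabla e|_{e^\perp}$ be the shape operator of the level sets of $w$. Since $|\nabla w|=\rho^{\beta-1}$,
\begin{equation}\label{eq:H}
H:=\dv e=-\frac{\kappa\tau+a}{\rho},\qquad\nabla_ee=(\beta-1)\frac{\nabla^T\rho}{\rho}.
\end{equation}

\emph{Step 2: the Bochner formula.} Put $k=n-1$, $\operatorname{tr}\II=k\alpha$ and $\langle\nabla\psi,e\rangle=(k+\kappa)\alpha'$. Then $H=k\alpha-(k+\kappa)\alpha'$, and expanding the squares shows that
\begin{equation}\label{eq:alg}
k\alpha^2-(k+\kappa)\alpha'^2=-\frac{H^2}\kappa+\frac{k\kappa}{k+\kappa}\Big(\alpha+\frac H\kappa\Big)^2.
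\end{equation}
We have $\Ric_\infty(e,e)\ge\kappa-(k+\kappa)\alpha'^2$, $|\II|^2=|\II-\alpha\Id|^2+k\alpha^2$ and $k/(k+\kappa)\ge1/(1+\kappa)$. Hence
\[ |\II|^2+\Ric_\infty(e,e)\ge\kappa-\frac{H^2}\kappa+c\|S\|^2,\qquad S:=\II+\frac H\kappa\Id_{e^\perp}. \]
Smooth vector fields satisfy
\[ \dv(\nabla_ee)=e(\dv e)+\operatorname{tr}(\nabla e\circ\nabla e)+\Ric_\infty(e,e). \]
The weak form of this identity contains only first derivatives of $e$, so it holds for our $C^1$ field, for which $\operatorname{tr}(\nabla e\circ\nabla e)=|\II|^2$. Thus, for Lipschitz $\zeta\ge0$ with compact support in $\Omega$,
\begin{equation}\label{eq:Boch}
c\int\zeta\|S\|^2dm\le\int\Big(\langle He-\nabla_ee,\nabla\zeta\rangle+\frac\beta2H^2\zeta-\kappa\zeta\Big)dm.
\end{equation}

Take $\zeta=\rho^\beta\chi(\rho/\delta)\eta^2$. Here $\chi$ is smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and $\eta:M\to[0,1]$ is Lipschitz with compact support. By \eqref{eq:H},
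\[ \beta\rho^{\beta-1}Ha+\frac\beta2H^2\rho^\beta=\frac\beta2\rho^{\beta-2}(\kappa^2\tau^2-a^2). \]
So the terms on the right of \eqref{eq:Boch} in which neither cutoff is differentiated are at most
\[ \chi\eta^2\big(\kappa\Theta-\rho^{\beta-2}|\nabla\rho|^2\big),\qquad\Theta:=(\kappa+1)\tau^2\rho^{\beta-2}-\rho^\beta. \]
The term with $\chi'$ is at most $\delta^{-1}\chi'\eta^2\rho^{\beta-1}(-\kappa\tau a-a^2)\le C\delta^{\beta-2}$. The term with $\nabla\eta$ is at most
\[ C\chi\eta\rho^{\beta-1}(1+|\nabla\rho|)|\nabla\eta|\le\tfrac12\chi\eta^2\rho^{\beta-2}|\nabla\rho|^2+C\big(\rho^{\beta-1}|\nabla\eta|+\rho^\beta|\nabla\eta|^2\big). \]
Let $\delta\to0$, and then let $\eta\uparrow1$ with $\sup|\nabla\eta|\to0$. Since $\beta>2$ and $\rho\in L^\beta(m)$, we obtain
\begin{equation}\label{eq:Theta}
c\int_\Omega\big(\rho^{\beta-2}|\nabla\rho|^2+\rho^\beta\|S\|^2\big)dm\le\int_M\Theta\,dm.
\end{equation}

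\emph{Step 3: the right hand side.} For all $\rho\ge0$,
\[ (\kappa+1)\rho^{\beta-2}-\rho^\beta\le\kappa-c(1-\rho)^2,\qquad-\rho^\beta\le\beta-1-\beta\rho-c(1-\rho)^2. \]
The first inequality holds because its left side has derivative $\beta\rho^{\beta-3}(1-\rho^2)$, and the second by the convexity of $\rho^\beta$, $\beta>2$. Combine them with weights $\tau^2$ and $1-\tau^2$, integrate, and use \eqref{eq:test}. This gives
\[ \int\Theta\,dm\le(\beta-1)D(u)-\beta\int(1-\tau^2)\big(\rho-\langle V,\nabla u\rangle\big)dm-c\int(1-\rho)^2dm. \]
As $\rho\ge\langle V,\nabla u\rangle$, we conclude from \eqref{eq:Theta} that $D(u)\ge0$. Moreover, with $\Omega'=\{1/2<\rho<2\}$,
\begin{equation}\label{eq:all}
\int_{\Omega'}\big(|\nabla\rho|^2+\|S\|^2\big)dm+\int_M\Big((1-\rho)^2+\frac{\rho-\langle V,\nabla u\rangle}{\cosh^2u}\Big)dm\lesssim D(u).
\end{equation}

Finally let $Y=\chi_1(\rho)e$, where $\chi_1\in C_c^\infty((1/2,2))$, $0\le\chi_1\le1$ and $\chi_1(1)=1$. Then $1-|Y|\lesssim|1-\rho|$. On $\Omega'$, \eqref{eq:H} gives $|H+\kappa\tau|+|\nabla_ee|\lesssim|1-\rho|+|\nabla\rho|$, and $|e-\nabla u|^2\le2(1-\langle e,\nabla u\rangle)$. Therefore
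\[ E_Y\lesssim|1-\rho|+(|\nabla\rho|+\|S\|)1_{\Omega'},\qquad|Y-\nabla u|^2\lesssim(1-\rho)^2+\rho-\langle V,\nabla u\rangle, \]
and \eqref{eq:all} completes the proof.
\end{proof}

\section{Stability for the isoperimetric inequality}

We begin on a needle. In the next two lemmas, $h=f^{-\kappa}$ is a smooth positive probability density on an open interval $X$, with $f''\ge f$ and distribution function $F$. We put $m_h=h\,dt$ and extend $h$ by zero. The comparison with a tangent model is the one used in \cite{Mi,Ma2}; we keep track of its error.

\begin{lemma}\label{lem:dens}
We have $h\ge I\circ F$ on $X$. Suppose that $v=F(t_1)\le3/4$ and $h(t_1)\le I(v)+\ve v^{1+2/\kappa}$ with $\ve$ sufficiently small. Then there is $s_1\in\R$ such that
\[ h\le(1+C\ve)\varphi(\cdot-s_1),\qquad|\Phi(t_1-s_1)-v|\le C\ve v. \]
\end{lemma}

\begin{proof}
Let $t_1\in X$ be arbitrary and $v=F(t_1)$. Since $f''\ge f$,
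\[ f(t)\ge f_1(t):=f(t_1)\cosh(t-t_1)+f'(t_1)\sinh(t-t_1). \]
If $|f'(t_1)|\ge f(t_1)$, then $h(t)\le h(t_1)e^{-\kappa|t-t_1|}$ on one side of $t_1$, so $h(t_1)\ge\kappa\min\{v,1-v\}$. By \eqref{eq:Gamma} this exceeds $I(v)$, and it is incompatible with the hypothesis of the second assertion.

Otherwise $h\le f_1^{-\kappa}=\lambda\varphi(\cdot-s_1)$ for some $\lambda,s_1$, with equality at $t_1$. The majorant has mass $L\ge v$ to the left of $t_1$ and mass $R\ge1-v$ to the right. We have $\lambda=L+R$, $\Phi(t_1-s_1)=L/\lambda$ and
\[ h(t_1)=\Psi(L,R):=(L+R)\,I\Big(\frac L{L+R}\Big). \]
Now $\partial_L\Psi=\Gamma(R/\lambda)>0$ and $\partial_R\Psi=\Gamma(L/\lambda)>0$. Hence $h(t_1)\ge\Psi(v,1-v)=I(v)$. If $v\le3/4$, increasing one variable at a time and using \eqref{eq:Gamma} gives
\[ h(t_1)-I(v)\gtrsim\min\{L-v,1\}+v^{1+2/\kappa}\min\{R-(1-v),1\}. \]
Under the hypothesis it follows that $L-v\lesssim\ve v$ and $\lambda-1\lesssim\ve$.
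\end{proof}

\begin{lemma}[$1$-dimensional case]\label{lem:1dim}
Let $A\subset X$ have $m_h(A)=\theta\le1/2$ and perimeter at most $I(\theta)+\ve\theta^{1+2/\kappa}$ in $(X,m_h)$. Then $\ve\ge0$. Suppose moreover that $\ve\le\ve_0$ and that $m_h(A\cap(t,\infty))\le\theta(1-F(t))$ for all $t$. Define $s$ by $F(a_\theta+s)=\theta$. Then
\[ m_h\big(A\,\triangle\,(-\infty,a_\theta+s]\big)\le C\theta\ve,\qquad h\le(1+C\ve)\varphi(\cdot-s). \]
\end{lemma}

\begin{proof}
Up to a null set, $A$ has a nonempty locally finite boundary in $X$, and its perimeter is the sum of $h$ over the boundary points. Let $t_1$ be a boundary point maximizing $\min\{F,1-F\}$, and call the maximum $a$. Let $b\le a$ be the maximum over the remaining boundary points, with $b=0$ if there are none.

On $\{b<F<1-b\}$ the set $A$ agrees with a half-line $A'$ with endpoint $t_1$. This half-line contains one of the two remaining tails and misses the other. So $m_h(A\setminus A')\le b$ and $m_h(A'\setminus A)\le b$, whence $|a-\theta|\le b$ and $a\ge\theta/2$.

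If $a\ge\theta$, then $I(a)+I(b)-I(\theta)\ge I(b)\gtrsim b$. If $a<\theta$, concavity gives $I(\theta)-I(a)\le bI'(a)$ and $I(b)\ge bI(a)/a$, so $I(a)+I(b)-I(\theta)\ge b\Gamma(a)/a$. In both cases, by \eqref{eq:Gamma} and Lemma \ref{lem:dens},
\begin{equation}\label{eq:1d}
\ve\theta^{1+2/\kappa}\ge h(t_1)+I(b)-I(\theta)\ge\big(h(t_1)-I(a)\big)+c\,b\,\theta^{2/\kappa}.
\end{equation}
Thus $\ve\ge0$ and $b\lesssim\theta\ve$.

If $A'$ were a right half-line, the additional hypothesis would give $\theta-b\le m_h(A\cap A')\le\theta(\theta+b)$, so $b\ge\theta/3$. This is impossible for small $\ve$. Hence $A'=(-\infty,t_1]$, and $v=F(t_1)$ satisfies $|v-\theta|\le b$. This proves the first estimate, with bound $3b$.

By \eqref{eq:1d}, Lemma \ref{lem:dens} applies at $t_1$ with $C\ve$ in place of $\ve$. Both $F^{-1}$ and $\Phi^{-1}$ have derivative at most $1/I$, which is $O(1/\theta)$ on $[\theta/2,3\theta/2]$. So $|t_1-a_\theta-s|\lesssim\ve$ and $|t_1-s_1-a_\theta|\lesssim\ve$. Therefore $|s-s_1|\lesssim\ve$, and the second estimate follows from $|(\log\varphi)'|\le\kappa$.
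\end{proof}

In the warped product $\R\times_{\cosh}\Sigma$, distances obey the law of cosines
\begin{equation}\label{eq:cos}
\cosh d\big((s,z),(t,z')\big)+\sinh s\sinh t=\cosh s\cosh t\cosh d(z,z').
\end{equation}
Part (iv) of the main theorem measures the failure of this identity on $M$. Sets of measure greater than $1/2$ are handled by taking complements.

\begin{theorem}[High dimensional case]\label{th:stab}
Let $N<1$, $\Ric_N\ge1-N$ and $m(M)=1$. Let $A\subset M$ be a Borel set with $m(A)=\theta\in(0,1/2]$ and
\[ P(A)=I(\theta)+\ve\,\theta^{(3-N)/(1-N)}. \]
Let $u$ be a guiding function of $A$, normalized by $\int\tanh u\,dm=0$. Let $\pi$ be a Borel nearest point projection onto $\Sigma=u^{-1}(0)$. Then $\ve\ge0$, and the following hold with $C$ depending only on $N$.
\begin{enumerate}[{\rm (i)}]
\item If $r$ is chosen so that $m(\{u\le r\})=\theta$, then
\[ m\big(A\,\triangle\,\{u\le r\}\big)\le C\theta\sqrt\ve. \]
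\item In total variation,
\[ \|(u,\pi)_*m-\mu\otimes\pi_*m\|\le C\sqrt\ve,\qquad\|u_*m-\mu\|\le C\ve. \]
\item $D(u)\le C\ve$, and there is a $C^1$ vector field $Y$ with $|Y|\le1$ and
\[ \int_M\big(|Y-\nabla u|^2+E_Y^2\big)dm\le C\ve. \]
\item The function
\[ \Lambda(x,y)=\log\frac{\cosh d(x,y)+\sinh u(x)\sinh u(y)}{\cosh u(x)\cosh u(y)\cosh d(\pi(x),\pi(y))} \]
satisfies
\[ \iint_{M\times M}\min\{|\Lambda|,1\}\,dm\,dm\le2^nC\sqrt\ve. \]
\end{enumerate}
\end{theorem}

\begin{proof}
Take the needle decomposition of $u$, and let $F_q$ be the distribution function of $h_q$. Choose $\phi_i\to1_A$ in $L^1(m)$ with $\int|\nabla\phi_i|\,dm\to P(A)$. After passing to a subsequence, $\phi_i\to1_A$ in $L^1(m_q)$ for a.e.\ $q$. Define $\ve_q$ and $s_q$ by
\[ \liminf_i\int|\nabla\phi_i|\,dm_q=I(\theta)+\ve_q\theta^{1+2/\kappa},\qquad F_q(a_\theta+s_q)=\theta. \]
The lower limit bounds the perimeter of $A$ in the needle. By Lemma \ref{lem:1dim} and Fatou's lemma, $\ve_q\ge0$ and $\int\ve_q\,d\nu\le\ve$. In particular $\ve\ge0$. All the estimates are trivial (with $Y=0$) when $\ve$ is bounded below, so we assume that $\ve$ is small.

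The set $Q_1=\{\ve_q\le\ve_0\}$ has $\nu(Q\setminus Q_1)\lesssim\ve$. By \eqref{eq:orient}, Lemma \ref{lem:1dim} applies to a.e.\ $q\in Q_1$. We first show that the centers $s_q$ are aligned.

The function $j(s)=\int\cosh^{-2}t\;\varphi(t-s)\,dt$ is even, and $j(0)=\kappa/(\kappa+1)$. We have
\[ j'(s)=\int_0^\infty(\cosh^{-2})'(t)\big(\varphi(t-s)-\varphi(t+s)\big)dt<0\quad(s>0) \]
and $j''(0)=-\int(\cosh^{-2})'\varphi'\,dt<0$. So $j(s)\le j(0)-c\min\{s^2,1\}$. Therefore
\begin{align*}
\frac{\kappa+D(u)}{\kappa+1}=\int_M\frac{dm}{\cosh^2u}&\le\nu(Q\setminus Q_1)+\int_{Q_1}(1+C\ve_q)j(s_q)\,d\nu\\
&\le\frac\kappa{\kappa+1}+C\ve-c\int_{Q_1}\min\{s_q^2,1\}\,d\nu.
\end{align*}
Since $D(u)\ge0$ by Proposition \ref{pr:main}, we get both $D(u)\lesssim\ve$ and $\int_{Q_1}\min\{s_q^2,1\}\,d\nu\lesssim\ve$.

For a small constant $\ve_1$, let $Q_0=\{q\in Q_1:\ve_q\le\ve_1,\ |s_q|\le\ve_1\}$. Then
\begin{equation}\label{eq:Q0}
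\nu(Q\setminus Q_0)+\int_{Q_0}(\ve_q+s_q^2)\,d\nu\lesssim\ve.
\end{equation}
For $q\in Q_0$, Lemma \ref{lem:1dim} gives $h_q\lesssim\varphi$. As $h_q$ and $\varphi$ have the same mass, it also gives
\begin{equation}\label{eq:L1}
\|h_q-\varphi(\cdot-s_q)\|_{L^1}\lesssim\ve_q,\qquad\|h_q-\varphi\|_{L^1}\lesssim\ve_q+|s_q|.
\end{equation}
We fix $\ve_1$ so small that $F_q(-1)$ and $1-F_q(1)$ are at least $\Phi(-1)/2$. Then, using $h_q\ge I\circ F_q$, for $q\in Q_0$ we have
\begin{equation}\label{eq:good}
[-1,1]\subset X_q,\qquad h_q\asymp1\text{ on }[-1,1],\qquad h_q\gtrsim F_q(1-F_q)\text{ on }X_q.
\end{equation}

\emph{Proof of} (ii). Let $q\in Q_0$ and $x=\gamma_q(t)$. Then $\gamma_q(0)$ is the only point of $\Sigma$ within distance $|t|$ of $x$. Indeed, a minimal geodesic from such a point to $x$, continued along $\gamma_q$, remains minimal because $u$ changes along it at unit speed. So $\pi\equiv\gamma_q(0)$ on the needle, and the first estimate follows from \eqref{eq:Q0} and \eqref{eq:L1}.

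Next, $\|\varphi(\cdot-s)-\varphi+s\varphi'\|_{L^1}\lesssim s^2$. Hence the density of $u_*m$ is $\varphi-\bar s\varphi'$ up to $O(\ve)$ in $L^1$, where $\bar s=\int_{Q_0}s_q\,d\nu$. Integrating against $\tanh t$ shows $\bar s=O(\ve)$, which proves the second estimate.

\emph{Proof of} (i). By (ii), the median of $u$ is $O(\ve)$. So \eqref{eq:conc} gives $r\ge a_\theta-C\ve$. For $q\in Q_0$ we have $h_q\lesssim\theta$ on $(-\infty,a_\theta+1]$, and Lemma \ref{lem:1dim} yields
\[ m_q(A\cap\{u>r\})\lesssim\theta(\ve_q+|s_q|+\ve). \]
On every other needle the left side is at most $m_q(A)=\theta$. By \eqref{eq:Q0},
\[ m(A\,\triangle\,\{u\le r\})=2m(A\cap\{u>r\})\lesssim\theta\sqrt\ve. \]

\emph{Proof of} (iii). Take $Y$ from Proposition \ref{pr:main}. It remains to remove the weight $\cosh^{-2}u$. Along $\gamma_q$, $q\in Q_0$, put $z=|Y-\gamma_q'|$ and $\alpha=\langle Y,\gamma_q'\rangle$. For a.e.\ $t>0$,
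\[ zz'=\langle\nabla_{\gamma_q'}Y,Y-\gamma_q'\rangle\le\tanh t\,\big(\alpha(1-|Y|^2)-(1-\alpha^2)\big)+E_Yz\le E_Yz, \]
because $|\alpha|\le|Y|\le1$. Let $\tilde z=\min\{t,1\}z$, which is bounded. By \eqref{eq:good}, $1-F_q\lesssim h_q$ on $X_q\cap(0,\infty)$. Integrating by parts over this interval,
\[ \int\tilde z^2h_q\le2\int\tilde z\,(E_Y+z1_{\{t<1\}})(1-F_q)\lesssim\int\tilde z\,(E_Y+z1_{\{t<1\}})h_q. \]
By the Cauchy--Schwarz inequality and the same argument for $t<0$,
\[ \int z^2\,dm_q\lesssim\int\big(E_Y^2+z^21_{\{|u|<1\}}\big)dm_q. \]
Integrate over $Q_0$, and use $z\le2$ on the other needles. This proves (iii).

\emph{Proof of} (iv). Let $b=E_Y+|Y-\nabla u|$, with $b=\infty$ where $u$ is not differentiable. Thus $\int b^2dm\lesssim\ve$. For $x\ne y$ with $y$ outside the cut locus of $x$, let $\sigma:[0,\ell]\to M$ be the minimal unit speed geodesic from $x$ to $y$, and put
\[ B(x,y)=b(x)+b(y)+\int_\sigma b. \]
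For $q,q'\in Q_0$, $x=\gamma_q(s)$ and $y=\gamma_{q'}(t)$, define
\[ G(s,t)=\log\frac{\cosh\ell+\sinh s\sinh t}{\cosh s\cosh t},\qquad\ell=d(x,y). \]
Since $\ell\ge|s-t|$, the numerator is at least $\cosh s\cosh t$, and hence at least $\frac12\cosh\ell$. The function $G$ is locally Lipschitz, and $\Lambda(x,y)=G(s,t)-G(0,0)$. We claim that, for a.e.\ such pair $(x,y)$,
\begin{equation}\label{eq:gradG}
|\nabla G|(s,t)\lesssim B(x,y).
\end{equation}

Direct differentiation gives
\[ \partial_tG=\frac{\cosh t\sinh\ell\;\partial_t\ell-\sinh t\cosh\ell+\sinh s}{\cosh t\,(\cosh\ell+\sinh s\sinh t)}. \]
Along $\sigma(r)$ put $\alpha=\langle Y,\sigma'\rangle$, $v_1=\sinh u$ and $v_2=\alpha\cosh u$. Then $u'=\alpha+O(b)$ and $\alpha'=(1-\alpha^2)\tanh u+O(b)$. So $v_1'-v_2$ and $v_2'-v_1$ are $O(b\cosh u)$. Since $\cosh u(\sigma(r))\le e^{\ell-r}\cosh t$, we get
\[ \big|(v_2\sinh r-v_1\cosh r)'\big|\lesssim b\cosh u\cosh r\lesssim b\cosh t\cosh\ell. \]
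Integrate over $[0,\ell]$ and use $\partial_t\ell=\langle\nabla u(y),\sigma'(\ell)\rangle=\alpha(\ell)+O(b(y))$. This shows that the numerator of $\partial_tG$ is $O(B\cosh t\cosh\ell)$. By symmetry in $s$ and $t$, \eqref{eq:gradG} follows.

Let $\bar G$ be the mean of $G$ over $[-1,1]^2$. By \eqref{eq:good}, $h_q$ and $h_{q'}$ satisfy a uniform $L^1$-Poincar\'e inequality and are comparable to $1$ on $[-1,1]$. Applying it in each variable gives
\[ \iint|G-\bar G|\,h_qh_{q'}\lesssim\iint|\nabla G|\,h_qh_{q'}. \]
Integration along rays from the origin gives
\[ |\bar G-G(0,0)|\lesssim\iint_{[-1,1]^2}\frac{|\nabla G|}{\max\{|s|,|t|\}}\,h_qh_{q'}. \]
Let $M_0$ be the union of the needles in $Q_0$, and $M_1=M_0\cap\{|u|\le1\}$. Put $\omega=|u|^{-1/2}1_{M_1}$ and $W(x,y)=\min\{\omega(x),\omega(y)\}$. By \eqref{eq:good}, $\int\omega^{3/2}dm\lesssim1$. Integrating the last two estimates in $q$ and $q'$, we obtain
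\[ \iint_{M_0\times M_0}|\Lambda|\,dm\,dm\lesssim\iint(1+W^2)B\,dm\,dm. \]

The endpoint terms in $B$ contribute $O(\sqrt\ve)$, because $W^2\le\omega(x)^{1/2}\omega(y)^{3/2}$. Proposition \ref{pr:seg} gives
\[ \iint\!\int_\sigma b\lesssim2^n\sqrt\ve,\qquad\iint W\!\int_\sigma b^2\lesssim2^n\ve,\qquad\iint d\lesssim2^n, \]
where the double integrals are taken against $m\otimes m$. When $x$ and $y$ move along their needles within $M_1$, $d(x,y)$ changes by at most $4$. Hence, by \eqref{eq:good},
\[ \iint W^3d\le\iint\omega(x)^{3/2}\omega(y)^{3/2}d(x,y)\lesssim\iint(4+d)\lesssim2^n. \]
By the Cauchy--Schwarz inequality,
\[ \iint W^2\!\int_\sigma b\le\Big(\iint W\!\int_\sigma b^2\Big)^{1/2}\Big(\iint W^3d\Big)^{1/2}\lesssim2^n\sqrt\ve. \]
Since $m(M\setminus M_0)\lesssim\ve$, this proves (iv).
\end{proof}

\begin{remark}
Let $\tilde d(x,y)$ be the warped product distance that \eqref{eq:cos} assigns to $(u(x),\pi(x))$ and $(u(y),\pi(y))$. Then
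\[ \Big|\frac{\cosh\tilde d}{\cosh d}-1\Big|\le2|e^{-\Lambda}-1|\cosh u(x)\cosh u(y). \]
As $u$ has exponential tails, (iv) shows that $|d-\tilde d|$ is bounded by a positive power of $\ve$, outside a set of pairs whose measure is bounded by a positive power of $\ve$. Together with (ii), this says that $(u,\pi)$ is an approximate isomorphism of metric measure spaces onto $\R\times_{\cosh}\Sigma$. We make no claim that the factor $2^n$ is optimal.
\end{remark}

The next example shows that, for every $N<1$ and every $\theta$, the bounds $\theta\sqrt\ve$ in (i), $\sqrt\ve$ in (ii) and (iv), and $\ve$ for the integral in (iii) are attained up to a constant. Here optimality refers to the coordinates $(u,\pi)$ of the theorem.

\begin{example}\label{ex:opt}
Take the hyperbolic plane $g=dt^2+\cosh^2t\,dz^2$ with $m=\mu\otimes m_\Sigma$, where $m_\Sigma$ is proportional to $\cosh^{-\kappa-1}z\,dz$. By \eqref{eq:warp}, $\Ric_N=\kappa g$. The density of $m$ with respect to area is a multiple of $x_0^{-\kappa-1}$, where $x_0=\cosh t\cosh z$ satisfies $\Hess x_0=x_0g$.

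Fix $0\ne\xi\in C_c^\infty(\R)$, and let $u_\eta$ be the signed distance from the curve $t=\eta\xi(z)$. For small $\eta>0$ this curve has geodesic curvature $|k|\le1/2$, so its complete normal geodesics foliate the plane. In the variable $r=u_\eta$, the conditional density on the normal geodesic with foot $z$ is proportional to
\[ (\cosh r+k\sinh r)(\cosh r+l\sinh r)^{-\kappa-1}. \]
Here $k=\eta(\xi-\xi'')+O(\eta^2)$, and $l=\eta(\xi-\xi'\tanh z)+O(\eta^2)$ is the normal derivative of $\log x_0$. The conditional density is thus $\varphi(r-\eta s(z))(1+O(\eta^2))$, where
\[ \kappa s=-\xi''+(\kappa+1)\xi'\tanh z-\kappa\xi. \]
The function $s$ has compact support. It is nonzero by uniqueness for linear ODEs, so it is nonconstant.

Let $A$ consist of the initial segment of conditional measure $\theta$ of each normal geodesic. For any $1$-Lipschitz $w$, the function $u_\eta-w$ is nondecreasing along these geodesics, so $\int(u_\eta-w)(\theta-1_A)\,dm\ge0$. Hence $u_\eta$ is a guiding function of $A$. Normalizing it adds a constant $O(\eta)$.

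For fixed $\theta$, we have $A=\{t\le T(z)\}$, where $T=a_\theta+\eta(\xi+s)+O(\eta^2)$ in $C^1$ and $T=a_\theta$ outside a compact set. Jensen's inequality gives $\int\varphi(T)\,dm_\Sigma=\int I(\Phi(T))\,dm_\Sigma\le I(\theta)$. Therefore, for $\eta$ small in terms of $\theta$,
\[ P(A)-I(\theta)\le\int\frac{\varphi(T)\,T'^2}{2\cosh^2T}\,dm_\Sigma\lesssim\theta^{1+2/\kappa}\eta^2, \]
that is, $\ve\lesssim\eta^2$. The implicit constants now depend on $N$ and $\xi$, but not on $\theta$.

Since $s$ is nonconstant, the left side of (i) is $\gtrsim\theta\eta$ and the first quantity in (ii) is $\gtrsim\eta$. The curve $\{u=0\}$ has curvature $\tilde k=\eta(\xi-\xi''+\mathrm{const})+O(\eta^2)$, whose first order coefficient is not identically zero. For two points of $\{u=t\}$ whose feet are at a small distance $\lambda$,
\[ \Lambda=\tfrac12\big((1+\tilde k\tanh t)^2-1\big)\lambda^2+O(\lambda^3). \]
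Since $\Lambda$ is smooth in $(\eta,x,y)$, we get $\partial_\eta\Lambda|_{\eta=0}\not\equiv0$, and the integral in (iv) is $\gtrsim\eta$. Likewise $\Hess u-\tanh u\,(g-du\otimes du)$ has a nonzero first order term in $\eta$. Pairing it with a fixed compactly supported tensor and integrating by parts shows that the integral in (iii) is $\gtrsim\eta^2$ for every $Y$.
\end{example}

\section{Rigidity for the isoperimetric inequality}

We now let the deficit tend to zero. The existence of isoperimetric minimizers is not needed.

\begin{theorem}\label{th:rig}
Let $N<1$, $\Ric_N\ge1-N$ and $m(M)=1$. The following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $I_M(\theta_0)=I(\theta_0)$ for some $\theta_0\in(0,1)$.
\item $\displaystyle\inf_{0<\theta\le1/2}\theta^{-(3-N)/(1-N)}\big(I_M(\theta)-I(\theta)\big)=0$.
\item $(M,g,m)$ is isometric to $(\R\times\Sigma,\ dt^2+\cosh^2t\,g_\Sigma,\ \mu\otimes m_\Sigma)$, where $(\Sigma,g_\Sigma,m_\Sigma)$ is a complete weighted manifold of dimension $n-1$ with $\Ric_{N-1}\ge2-N$.
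\end{enumerate}
In this case $I_M=I$. Every set $A$ with $m(A)=\theta\in(0,1)$ and $P(A)=I(\theta)$ coincides, up to a null set, with $(-\infty,a_\theta]\times\Sigma$ in some splitting as in {\rm (c)}.
\end{theorem}

\begin{proof}
Theorem \ref{th:stab} gives $I_M\ge I$, and (a) implies (b) by the symmetry $\theta\mapsto1-\theta$. Under (c), the half-space $(-\infty,a_\theta]\times\Sigma$ has perimeter $I(\theta)$. So $I_M=I$, and (a) holds.

Assume (b). By Theorem \ref{th:stab}(iii) there are $1$-Lipschitz functions $u_i$ with $\int\tanh u_i\,dm=0$ and $D(u_i)\to0$. The normalization keeps $u_i$ locally bounded, so a subsequence converges locally uniformly to a $1$-Lipschitz function $u$. By dominated convergence, $\int\tanh u\,dm=0$ and $D(u)=0$.

Proposition \ref{pr:main} now gives a $C^1$ field $Y$ with $Y=\nabla u$ a.e.\ and $E_Y=0$. Thus $u\in C^2(M)$ and
\[ |\nabla u|=1,\qquad\Hess u=\tanh u\,(g-du\otimes du),\qquad\Delta_mu=-\kappa\tanh u. \]
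The second equation shows that $u$ is smooth. The flow of $\nabla u$ is complete and identifies $M$ with $\R\times\Sigma$, where $\Sigma=u^{-1}(0)$ and $u=t$. The second and third equations integrate to $g=dt^2+\cosh^2t\,g_\Sigma$ and $m=\mu\otimes m_\Sigma$. The hypersurface $\Sigma$ is closed in $M$, hence complete, and its curvature bound follows from \eqref{eq:warp}. This proves (c).

Finally let $P(A)=I(\theta)$. Passing to the complement and reversing $t$ if necessary, assume $\theta\le1/2$. Theorem \ref{th:stab} applies with $\ve=0$. The guiding function $u$ of $A$ has $D(u)=0$, so it defines a splitting as above, and $A=\{u\le a_\theta\}$ up to a null set by (i).
\end{proof}

\begin{example}
The exponent in (b) cannot be lowered, for any $n\ge2$ and $N<1$. Let $0\ne\xi\ge0$ be a small smooth function with compact support. Let $f>0$ solve $f''=(1+\xi)f$ with $f'(0)=0$, scaled so that $\int f^{-\kappa}dt=1$. Since $(f^2-f'^2)'=-2\xi ff'$ and $\xi$ is small, $|f'|<f$ everywhere. The coefficient $\kappa f^2+ff''-(\kappa+1)f'^2$ in \eqref{eq:warp} is constant near $\pm\infty$, hence bounded.

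Choose a weighted probability space $\Sigma$ with $\Ric_{N-1}$ strictly above the supremum of this coefficient. A small round sphere will do if $n\ge3$, and the line with density proportional to $\cosh^{-\kappa-1}(Lz)$, $L$ large, if $n=2$. Then $M=\R\times_f\Sigma$ satisfies $\Ric_N\ge\kappa$, with strict inequality in all directions where $\xi>0$. So (c) fails, since it forces $\Ric_N(\partial_t,\partial_t)=\kappa$ everywhere.

On the other hand, $|f'|<f$ implies $f(r)^{-\kappa}\le\kappa\int_{-\infty}^rf^{-\kappa}dt$. The sets $\{t\le r\}$ thus give $I_M(\theta)\le\kappa\theta$. By \eqref{eq:Gamma}, $I_M(\theta)-I(\theta)\lesssim\theta^{(3-N)/(1-N)}$.
\end{example}

\begin{appendices}
\section{A segment inequality}

We prove the version of the Cheeger--Colding segment inequality \cite{CC} used in Section 4. Let $\sigma_{xy}$ be the minimal geodesic from $x$ to $y$, which is unique for a.e.\ pair.

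\begin{proposition}\label{pr:seg}
Let $N<1$ and $\Ric_N\ge1-N$. For Borel functions $\omega,b\ge0$ on $M$,
\[ \iint\min\{\omega(x),\omega(y)\}\int_{\sigma_{xy}}b\;\;m(dx)\,m(dy)\le2^{n-2}Z\int\omega\,dm\int b\,dm. \]
\end{proposition}

\begin{proof}
Put $k=n-1$. Let $J(x,y)=J(y,x)$ be the Riemannian volume density at $y$ in polar coordinates about $x$. Suppose that $y$ is not in the cut locus of $x$, and let $z$ be an interior point of $\sigma_{xy}$. Parametrize this geodesic as $\gamma(r)=\exp_z(rv)$, $|v|=1$, with $x=\gamma(-s)$ and $y=\gamma(t)$. The geodesic flow preserves the Liouville measure. So, with $dr$ the arclength element of $z\in\sigma_{xy}$,
\begin{equation}\label{eq:Liou}
m(dx)\,m(dy)\,dr=e^{\psi(z)-\psi(x)-\psi(y)}J(x,y)\,m(dz)\,dv\,ds\,dt.
\end{equation}

Let $U_1,U_2$ be the normal Jacobi tensors along $\gamma$ with $U_1(-s)=U_2(t)=0$ and $U_1'(-s)=-U_2'(t)=\Id$. The Wronskian $U_2^TU_1'-U_2'^TU_1$ is constant. Comparing its determinants at $r=t$ and $r=0$ gives
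\[ J(x,y)=J(z,x)J(z,y)\det\big((\Hess d_x+\Hess d_y)(z)|_{v^\perp}\big), \]
where $d_x=d(x,\cdot)$. As $d_x+d_y$ is minimal at $z$, this Hessian is nonnegative and its trace equals $\Delta_md_x(z)+\Delta_md_y(z)$. By the arithmetic--geometric mean inequality and convexity,
\begin{equation}\label{eq:J}
J(x,y)\le2^{k-1}J(z,x)J(z,y)\Big[\Big(\frac{\Delta_md_x(z)}k\Big)_+^k+\Big(\frac{\Delta_md_y(z)}k\Big)_+^k\Big].
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
e^{\psi(z)-\psi(y)}J(z,y)\Big(\frac{\Delta_md_y(z)}k\Big)_+^k\le\cosh^{-\kappa}t.
\end{equation}
Write $\psi(r)=\psi(\gamma(r))$ and $R=\Ric_g(\gamma',\gamma')/k$. Let $w_1,w_2$ solve $w''+Rw=0$ with
\[ w_1(0)=0,\quad w_1'(0)=1,\qquad w_2(0)=1,\quad w_2'(0)=\psi'(0)/k. \]
Bishop's inequality $(J^{1/k})''+RJ^{1/k}\le0$ and Sturm comparison give $w_1(r)\ge J(z,\gamma(r))^{1/k}>0$ on $(0,t]$. Apply the index lemma to parallel normal fields multiplied by $w=w_2-(w_2(t)/w_1(t))w_1$. It gives $\Delta d_y(z)\le-kw'(0)$. Since $\nabla d_y(z)=-v$, we obtain
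\[ \Delta_md_y(z)=\Delta d_y(z)+\psi'(0)\le k\,w_2(t)/w_1(t). \]
If $w_2(t)\le0$, the claim is clear. Otherwise $w_2>0$ on $[0,t]$, because $(w_2/w_1)'=-w_1^{-2}<0$. The left side of \eqref{eq:claim} is then at most $h(t)$, where $h(r)=e^{\psi(0)-\psi(r)}w_2(r)^k$. The function $H=h'/h$ satisfies $H(0)=0$ and, by $\Ric_N\ge\kappa$ and the algebraic identity \eqref{eq:alg},
\[ H'=-kR-\psi''-k\Big(\frac{w_2'}{w_2}\Big)^2\le-\kappa+\frac{\psi'^2}{k+\kappa}-k\Big(\frac{w_2'}{w_2}\Big)^2\le-\kappa+\frac{H^2}\kappa. \]
Hence $H\le-\kappa\tanh r$ and $h(t)\le\cosh^{-\kappa}t$, which proves \eqref{eq:claim}.

By \eqref{eq:J}, \eqref{eq:claim} and its analogue for $x$, the density in \eqref{eq:Liou} is at most
\[ 2^{n-2}\big(e^{-\psi(x)}J(z,x)\cosh^{-\kappa}t+e^{-\psi(y)}J(z,y)\cosh^{-\kappa}s\big). \]
Bound the minimum by $\omega(x)$ in the first term and by $\omega(y)$ in the second. For fixed $z$, polar coordinates about $z$ show that each term in the bracket then has integral at most $(Z/2)\int\omega\,dm$ with respect to $dv\,ds\,dt$. Integrating against $b(z)\,m(dz)$ finishes the proof.
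\end{proof}
\end{appendices}

\end{document}
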